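\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\mH}{{\bf H}}
\newcommand{\mG}{{\bf G}}
\newcommand{\mD}{{\bf D}}
\newcommand{\mI}{{\bf I}}
\newcommand{\mU}{{\bf U}}
\newcommand{\mV}{{\bf V}}
\newcommand{\mW}{{\bf W}}
\newcommand{\mX}{{\bf X}}
\newcommand{\mY}{{\bf Y}}
\newcommand{\mPhi}{{\bf \Phi}}
\newcommand{\dout}{d_{\rm out}}
\newcommand{\Pe}{\mathbb{P}_e}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Approximate Universality Criterion\\ for Slow Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-time code is approximately universal if it attains the optimal
diversity-multiplexing tradeoff whatever the fading distribution.
Tavildar and Viswanath characterized such codes by a lower bound on the
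product of the smallest singular values of their codeword differences.
We derive both directions of their theorem from one elementary identity,
which gives the distance between two codewords over the worst channel of
{\em unit determinant}. Sufficiency is a substitution into this identity.
For necessity, we pick one of the worst channels at random and multiply it
by a scalar fade. The proof uses no eigenvalue alignment inequality, no
waterfilling and no optimization over outage exponents.
\end{abstract}

\section{Introduction}

On a slow fading channel a codeword meets a single channel realization,
which may be too weak to support the data rate. At high SNR, the
probability of this outage event sets the tradeoff between diversity and
multiplexing gains \cite{ZT03}. The tradeoff depends on the fading
distribution, which a designer seldom knows well. Tavildar and Viswanath
\cite{TV06} called a code {\em approximately universal} if it is
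tradeoff-optimal for all fading distributions at once, and gave a necessary
and sufficient condition for this property. The purpose of this paper is to
prove their theorem more simply.

Their proof of sufficiency finds the worst channel that is not in outage.
Its singular vectors come from the alignment (or ``mismatched
eigenvalue'') inequality of K\"ose and Wesel \cite{KW03}. Its singular
values come from waterfilling, and the solution is then analyzed at high
SNR. Shorter routes are known. Elia et al.\ \cite{EKPKL06}, working with
Rayleigh fading, follow the alignment inequality with the
arithmetic-geometric mean (AM-GM) inequality, once for each number of
active eigenvalues. Ordentlich and Erez \cite{OE15} bound the received
minimum distance of perfect codes at finite SNR in terms of the mutual
information. Luzzi and Vehkalahti \cite[proof of Theorem 4.7]{LV17} get a
bound of that kind from alignment, AM-GM and the power constraint. These
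arguments all concern sufficiency.

The only earlier argument for necessity that we know is the one in
\cite[Appendix A]{TV06}. It goes back to the worst-channel problem,
rescales a bad channel, and takes independent singular values whose
distribution is very steep near zero. The outage curve of this distribution
comes from a separate optimization over SNR exponents. The error
probability is evaluated with the channel aligned to a codeword difference
that changes with SNR, so a fixed distribution for the singular vectors
remains to be supplied.

Our approach is to take the worst case over channels of {\em unit
determinant}. This problem is homogeneous and is solved in a few lines
(Proposition~\ref{prop:worst}). For square channels the solution is the
classical trace-determinant formula, which Luzzi and Vehkalahti used to
evaluate their reduced Hermite invariant \cite[Section III]{LV17}. The
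Cauchy--Binet formula extends it to any numbers of antennas.

One substitution then gives a distance bound in the style of
\cite{OE15,LV17}. Here the saving over those works is modest: the alignment
step disappears. The larger saving is in the converse. If a random matrix of
unit determinant is multiplied by an independent scalar fade with a power
law, the outage curve is a straight line {\em that does not depend on the
distribution of the matrix}. We are therefore free to place that
distribution on the worst channels of the code, one for each SNR at which
the criterion fails. The idea of making the fade steep, so that a single bad
pair of codewords affects the diversity gain, is taken from \cite{TV06}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the
theorem and proves the identity and sufficiency, and
Appendix~\ref{ap:converse} proves necessity. Section~\ref{sec:parallel}
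carries the proof over to the parallel channel. Appendix~\ref{ap:conv}
discusses the conventions in the statement and is not used in the proof.

\section{Channel Model and the Outage Curve}\label{sec:model}

There are $n_t$ transmit and $n_r$ receive antennas, and the block length
$T$ is fixed. We write $m=\min(n_t,n_r)$, $\rho$ for the SNR and $\|\cdot\|$
for the Frobenius norm. Logarithms are binary. The received block is
\[
\mY=\mH\mX+\mW ,
\]
where $\mW$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and $\mH,\mX,\mW$ are
independent. The receiver knows the $n_r\times n_t$ matrix $\mH$. A {\em
fading distribution} is any distribution of $\mH$ that does not depend on
$\rho$.

A sequence of codes is indexed by $\rho\to\infty$. The code at SNR $\rho$
has $M=2^{TR(\rho)}\ge2$ equally likely $n_t\times T$ codewords, each with
$\|\mX\|^2\le n_tT\rho$. The multiplexing gain is $r=\lim R(\rho)/\log\rho$,
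so that $M=\rho^{rT+o(1)}$. The {\em normalized difference} of a pair of
codewords is $\mD=(\mX-\mX')/\sqrt\rho$, and it satisfies
$\|\mD\|^2\le4n_tT$.

Let $\gamma(\mH)$ be the minimum of $\rho\|\mH\mD\|^2$ over all pairs, and
let $Q$ be the Gaussian tail function. Under maximum likelihood decoding,
\begin{equation}\label{eq:sandwich}
\frac2M\,Q\Big(\sqrt{\gamma(\mH)/2}\Big)\;\le\;
\prob{{\rm error}\mid\mH}\;\le\;Me^{-\gamma(\mH)/4}.
\end{equation}
Indeed, the best test between two equally likely codewords errs with
probability $Q(\sqrt{\rho\|\mH\mD\|^2/2})$. The closest pair gives the lower
bound. The union bound and $Q(x)\le e^{-x^2/2}$ give the upper bound.

With $\Pe$ the error probability averaged over $\mH$, the diversity gain and
the outage curve (for $t>0$) are
\[
d=\liminf_{\rho\to\infty}\frac{-\log\Pe}{\log\rho},\qquad
\dout(t)=\liminf_{\rho\to\infty}
\frac{-\log\prob{\det(\mI+\rho\mH\mH^*)<\rho^t}}{\log\rho}.
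\]
The outage curve is nonincreasing, so $\dout(r+)=\lim_{t\downarrow
r}\dout(t)$ exists in $[0,\infty]$. The sequence of codes is {\em
approximately universal} if $d\ge\dout(r+)$ for every fading distribution.

In \cite{TV06} the outage exponents are taken to exist as limits, and
continuity of the curve is used tacitly, as Jald\'en and Elia observed
\cite[Section I-B]{JE10}. For such distributions $d\ge\dout(r+)$ says exactly
that $-\log\Pe/\log\rho$ converges to the value of the outage curve at $r$
(Appendix~\ref{ap:conv}). We prove sufficiency for all distributions, and
necessity with a distribution whose outage curve is a true limit, finite and
continuous. The theorem thus holds whether or not these regularity
assumptions are made.

The range of interest is $0\le r<m$. For $t>m$ the outage probability tends
to one under every distribution, so approximate universality imposes no
condition when $r\ge m$.

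\section{Main Result}\label{sec:main}

Let $\lambda_1^2\le\dots\le\lambda_{n_t}^2$ be the eigenvalues of
$\mD\mD^*$, with $\lambda_i\ge0$, and put
\[
\Delta(\mD)=\lambda_1^2\lambda_2^2\cdots\lambda_m^2 .
\]

\begin{thm}[{\cite[Theorem 3.1]{TV06}}]\label{thm:main}
Consider a sequence of codes of rate $R(\rho)$ and multiplexing gain
$0\le r<m$. It is approximately universal if and only if
\begin{equation}\label{eq:crit}
\min_{\mD}\Delta(\mD)\;\ge\;2^{-R(\rho)-o(\log\rho)}=\rho^{-r-o(1)},
\end{equation}
where $\mD$ runs over the normalized differences of the code at SNR $\rho$.
\end{thm}

When $n_r\ge n_t$ we have $\Delta(\mD)=\det(\mD\mD^*)$, and \eqref{eq:crit}
is the familiar nonvanishing determinant condition. The proof treats all
antenna numbers together. We first identify $\Delta(\mD)$ as a worst-case
distance and then deduce sufficiency. Necessity is deduced from the same
identity in Appendix~\ref{ap:converse}.

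\subsection{The Worst Channel of Unit Determinant}

\begin{prop}\label{prop:worst}
For every $n_t\times T$ matrix $\mD$ and every $m\times n_t$ matrix $\mG$,
\begin{equation}\label{eq:key}
\|\mG\mD\|^2\;\ge\;m\big(\Delta(\mD)\det(\mG\mG^*)\big)^{1/m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:inf}
\inf_{\det(\mG\mG^*)=1}\|\mG\mD\|^2\;=\;m\,\Delta(\mD)^{1/m}.
\end{equation}
\end{prop}

\begin{proof}
Replacing $(\mG,\mD)$ by $(\mG\mU,\mU^*\mD)$ for a suitable unitary $\mU$,
we may assume $\mD\mD^*=\diag(\lambda_1^2,\dots,\lambda_{n_t}^2)$. For a set
$S$ of $m$ columns, let $\mG_S$ be the corresponding square submatrix of
$\mG$. By the Cauchy--Binet formula,
\[
\det(\mG\mD\mD^*\mG^*)=\sum_S|\det\mG_S|^2\prod_{i\in S}\lambda_i^2
\;\ge\;\Delta(\mD)\sum_S|\det\mG_S|^2=\Delta(\mD)\det(\mG\mG^*).
\]
The $m$ eigenvalues of $\mG\mD\mD^*\mG^*$ are nonnegative and sum to
$\|\mG\mD\|^2$, so AM-GM gives \eqref{eq:key}.

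For \eqref{eq:inf}, take numbers $\mu_i>\lambda_i$, $i=1,\dots,m$, with
geometric mean $\mu$. The matrix
$\mG=[\,\diag(\mu/\mu_1,\dots,\mu/\mu_m)\;\;{\bf 0}\,]$ has
$\det(\mG\mG^*)=1$ and $\|\mG\mD\|^2\le m\mu^2$. Now let
$\mu_i\downarrow\lambda_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Sufficiency}\label{sec:suff}

Any channel $\mH$ has rank at most $m$. Hence $\mH^*\mH=\mV\mPhi\mV^*$, where
$\mV$ has $m$ orthonormal columns and $\mPhi$ is a nonnegative diagonal
$m\times m$ matrix. For $\mG=(\mI+\rho\mPhi)^{1/2}\mV^*$ we have
\[
\det(\mG\mG^*)=\det(\mI+\rho\mH\mH^*),\qquad
\|\mG\mD\|^2=\|\mV^*\mD\|^2+\rho\|\mH\mD\|^2 .
\]
Since $\|\mV^*\mD\|^2\le\|\mD\|^2\le4n_tT$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:dist}
\rho\|\mH\mD\|^2\;\ge\;
m\big(\Delta(\mD)\det(\mI+\rho\mH\mH^*)\big)^{1/m}-4n_tT .
\end{equation}

Assume \eqref{eq:crit}, fix $t>r$ and put $\delta=(t-r)/(2m)$. By
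\eqref{eq:dist}, once $\rho$ is large, every $\mH$ with
$\det(\mI+\rho\mH\mH^*)\ge\rho^t$ has $\gamma(\mH)\ge\rho^\delta$. So
\eqref{eq:sandwich} gives, for any fading distribution,
\[
\Pe\;\le\;\prob{\det(\mI+\rho\mH\mH^*)<\rho^t}+Me^{-\rho^\delta/4}.
\]
The last term decays faster than every power of $\rho$. Thus
$d\ge\dout(t)$, and letting $t\downarrow r$ gives $d\ge\dout(r+)$. \qed

\section{The Parallel Channel}\label{sec:parallel}

A parallel channel with $L$ sub-channels is the case $n_t=n_r=m=L$ in which
only diagonal matrices $\mH$ are allowed. The product distance criterion for
this channel has the same proof.

\begin{thm}[{\cite[Theorem 5.1]{TV06}}]
Theorem~\ref{thm:main} holds for the parallel channel with $\Delta(\mD)$
replaced by $\prod_{\ell=1}^L\|{\bf d}_\ell\|^2$, where
${\bf d}_1,\dots,{\bf d}_L$ are the rows of $\mD$.
\end{thm}

\begin{proof}
For $\mG=\diag(g_1,\dots,g_L)$ we have
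$\|\mG\mD\|^2=\sum_\ell|g_\ell|^2\|{\bf d}_\ell\|^2$. Hence
Proposition~\ref{prop:worst} holds for diagonal $\mG$ and the new $\Delta$:
AM-GM gives \eqref{eq:key}, and taking $\mu_\ell>\|{\bf d}_\ell\|$ gives
\eqref{eq:inf}. In Section~\ref{sec:suff} take $\mV=\mI$, so that $\mG$ is
diagonal. In Appendix~\ref{ap:converse} take the $\mG_k$ diagonal, so that
$\mH$ is diagonal.
\end{proof}

\section{Conclusion}

The product $\Delta(\mD)$ measures how close a channel of unit determinant
can bring two codewords. Read as a lower bound, this fact shows that codes
meeting \eqref{eq:crit} are approximately universal. The channels that nearly
attain the bound, scaled by a random fade, show that no other codes are.

\appendix

\section{Proof of Theorem \ref{thm:main}: Necessity}\label{ap:converse}

Suppose \eqref{eq:crit} fails. Then there are $s\in(r,m)$, SNR values
$\rho_k\ge2^k$ for $k=1,2,\dots$, and normalized differences $\mD_k$ of the
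code at SNR $\rho_k$, such that $\Delta(\mD_k)<\rho_k^{-s}$. By
\eqref{eq:inf} there are $m\times n_t$ matrices $\mG_k$ with
\begin{equation}\label{eq:Gk}
\det(\mG_k\mG_k^*)=1,\qquad \|\mG_k\mD_k\|^2\le m\rho_k^{-s/m}.
\end{equation}
Put $a=(rT+2)/(s-r)$, and define one fading distribution by
\[
\mH=\sqrt Z\,\mG_K,\qquad \prob{K=k}=2^{-k},\qquad
\prob{Z\le z}=z^{am}\quad(0\le z\le1),
\]
with $K$ and $Z$ independent. If $n_r>m$, append $n_r-m$ zero rows to $\mH$.

\begin{enumerate}
\item {\em The outage curve.} Since $\det(\mG_K\mG_K^*)=1$,
\[
(\rho Z)^m\;\le\;\det(\mI+\rho\mH\mH^*)\;\le\;\big(1+\rho Z\|\mG_K\|^2\big)^m .
\]
Let $0<t<m$. The event $\det(\mI+\rho\mH\mH^*)<\rho^t$ forces
$Z<\rho^{t/m-1}$, and it occurs whenever $K=1$ and
$Z<(\rho^{t/m}-1)/(\rho\|\mG_1\|^2)$. For large $\rho$ its probability
therefore lies between two positive constant multiples of $\rho^{-a(m-t)}$.
Hence $\dout(t)=a(m-t)$, as a true limit.

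\item {\em The error probability.} The event
$\{K=k,\ Z\le\rho_k^{s/m-1}\}$ has probability
$2^{-k}\rho_k^{-a(m-s)}\ge\rho_k^{-a(m-s)-1}$. On this event
$\rho_k\|\mH\mD_k\|^2\le m$, by \eqref{eq:Gk}. So at SNR $\rho_k$ the lower
bound in \eqref{eq:sandwich} gives
\[
\Pe\;\ge\;\frac2M\,Q\big(\sqrt{m/2}\big)\,\rho_k^{-a(m-s)-1}
\;=\;\rho_k^{-a(m-s)-rT-1+o(1)} .
\]
\end{enumerate}
By the choice of $a$,
\[
d\;\le\;a(m-s)+rT+1\;=\;a(m-r)-1\;<\;\dout(r+),
\]
so the sequence of codes is not approximately universal. \qed

\section{Remarks on the Formulation}\label{ap:conv}

The first remark checks that our definition agrees with the usual one. The
other two show that the right limit and the admission of unbounded gains are
both needed for the theorem to be true. They use $2\times2$ codes with
$\min_\mD\Delta(\mD)\ge c\,2^{-R}$ for a constant $c>0$, which exist at every
rate up to bounded rounding \cite{EKPKL06}.

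\begin{enumerate}
\item {\em The diversity gain as a limit.} Suppose that $\dout$ exists as a
limit and is continuous. Then
$\limsup(-\log\Pe/\log\rho)\le\dout(r+)$ for every sequence of codes, so
$d\ge\dout(r+)$ is equivalent to convergence to $\dout(r+)$. This is the
outage bound of \cite[Lemma 5]{ZT03}, and we recall why it holds for a general
distribution.

Given $\mH$, the power constraint bounds the mutual information of a block by
$T\log\det(\mI+\rho\mH\mH^*)+Tm\log(n_tT)$. If $0<t<r$ and the determinant is
below $\rho^t$, Fano's inequality gives a conditional error probability of at
least $1-t/r-o(1)$. The upper limit is thus at most $\dout(t)$, and we let
$t\uparrow r$. If $r=0$, take $0<t<1$. Outage at multiplexing gain $t$ and SNR
$\rho^{1/(1-t)}$ forces $\rho\|\mH\|^2<1$, and then \eqref{eq:sandwich} gives
a conditional error probability of at least $\rho^{-o(1)}$. The upper limit is
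thus at most $\dout(t)/(1-t)$, and we let $t\downarrow0$.

\item {\em Jumps of the outage curve.} For the constant channel
$\mH=\diag(1,0)$ we have $\dout(1)=\infty$ and $\dout(1+)=0$. A sequence of
codes with $R=\log\rho+\sqrt{\log\rho}+O(1)$ has $r=1$ and can satisfy
\eqref{eq:crit}. By Fano's inequality its error probability is at least of
order $1/\sqrt{\log\rho}$, so $d=0$. Hence $\dout(r+)$ cannot be replaced by
$\dout(r)$ at a jump.

\item {\em Unbounded gains.} The matrices $\mG_k$ of
Appendix~\ref{ap:converse} may be unbounded, and no converse can rely on
bounded fading alone. Let $n_t=n_r=T=2$ and $1<r<2$. Take codes satisfying
\eqref{eq:crit}, scaled so that $\|\mX\|\le\sqrt\rho/2$, and add the two
codewords $\sqrt\rho\,\diag(1,\pm1)$. The added pair has $\mD=\diag(0,2)$ and
$\Delta(\mD)=0$. All other pairs still satisfy \eqref{eq:crit}, since a
normalized difference between a new and an old codeword has singular values
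at least $1/2$.

Let ${\bf h}_2$ be the second column of $\mH$. If $\|\mH\|\le B$, Hadamard's
inequality gives
\[
\det(\mI+\rho\mH^*\mH)\le(1+\rho B^2)(1+\rho\|{\bf h}_2\|^2).
\]
Outside outage at $t>r$, the squared distance $4\rho\|{\bf h}_2\|^2$ of the
added pair is therefore at least of order $\rho^{t-1}$. The argument of
Section~\ref{sec:suff} then gives $d\ge\dout(r+)$ for every bounded fading
distribution, although \eqref{eq:crit} fails.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ZT03}
L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: a fundamental
tradeoff in multiple-antenna channels,'' {\em IEEE Trans. Inf. Theory},
vol.~49, no.~5, 2003.

\bibitem{TV06}
S.~Tavildar and P.~Viswanath, ``Approximately universal codes over slow
fading channels,'' {\em IEEE Trans. Inf. Theory}, vol.~52, no.~7, 2006;
arXiv:cs/0512017.

\bibitem{KW03}
C.~K\"ose and R.~D. Wesel, ``Universal space-time trellis codes,'' {\em IEEE
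Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{EKPKL06}
P.~Elia, K.~R. Kumar, S.~A. Pawar, P.~V. Kumar and H.-F. Lu, ``Explicit
space-time codes achieving the diversity-multiplexing gain tradeoff,'' {\em
IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006; arXiv:cs/0602054.

\bibitem{OE15}
O.~Ordentlich and U.~Erez, ``Precoded integer-forcing universally achieves
the MIMO capacity to within a constant gap,'' {\em IEEE Trans. Inf. Theory},
vol.~61, no.~1, 2015; arXiv:1301.6393.

\bibitem{LV17}
L.~Luzzi and R.~Vehkalahti, ``Almost universal codes achieving ergodic MIMO
capacity within a constant gap,'' {\em IEEE Trans. Inf. Theory}, vol.~63,
no.~5, 2017; arXiv:1507.07395.

\bibitem{JE10}
J.~Jald\'en and P.~Elia, ``DMT optimality of LR-aided linear decoders for a
general class of channels, lattice designs, and system models,'' {\em IEEE
Trans. Inf. Theory}, vol.~56, no.~10, 2010; arXiv:0905.4023.

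\end{thebibliography}

\end{document}
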